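\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{pcassumption}{Assumption (PC)}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dW}{d_{\mathrm W}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textbf{#1}\enspace\ignorespaces}

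\title[Gaussian smoothing at single-phase criticality]{Gaussian smoothing and loop equations for exponential random graphs at single-phase criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the quantitative non-Gaussian and Gaussian
approximations of Miao and Zhao for the edge count of a dense exponential
random graph whose variational function has a unique maximizer of even order
$2m\ge4$. The interaction graphs, parameter windows, distances and rates are
those of the original theorems. We add an independent Gaussian variable to
the edge density and condition on the sum. The conditional law is a Gibbs
measure that is no longer critical, and its mean edge density determines the
logarithmic derivative of the smoothed density. Single-edge conditional
identities give this mean up to $O(n^{-2})$, and both approximations follow by
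comparing densities. The only external input is the cut-norm concentration
theorem of Chatterjee and Diaconis. For $m\ge3$, a different normalization
improves the Gaussian rate from $n^{-1/(2m-1)}$ to $n^{-(m-1)/(2m-1)}$.
\end{abstract}

\maketitle
\begingroup\small\tableofcontents\endgroup

\section{Introduction}\label{sec:intro}
In a dense exponential random graph model, the weight of a graph is the
exponential of a linear combination of its subgraph counts. Using the large
deviation principle of Chatterjee and Varadhan~\cite{CV}, Chatterjee and
Diaconis~\cite{CD} showed that, for nonnegative interaction coefficients, a
typical graph is close in cut norm to a constant that maximizes an explicit
function $\Phi$ on $[0,1]$. The fluctuations of the edge count depend on how
flat $\Phi$ is at that point.

At a nondegenerate maximizer the fluctuations are Gaussian. Following the
mixing and concentration results of \cite{BBS,GN}, Fang, Liu, Shao and
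Zhao~\cite{FLSZ} proved a quantitative central limit theorem in the subcritical
region. Winstein~\cite{Win} went beyond that region, and Liu, Liu and
Lu~\cite{LLL} found the optimal rate within it. Fang, Liu, Su and
Wang~\cite{FLSW} expressed the $1/n$ correction to the subcritical mean edge
density through the expected numbers of two-stars and triangles.

At a degenerate maximizer, corrections of this order affect the limit law.
Mukherjee and Xu~\cite{MX} found the critical limit in the two-star model.
For the edge--triangle model, Bianchi, Collet and Magnanini~\cite{BCM}
conjectured a quartic limit. Liu, Shao, Shi and Xu~\cite{LSSX} showed that the
limit at the critical point is in fact Gaussian, and that quartic limits occur
along a line of perturbations of order $1/n$. Miao and Zhao~\cite{MZ} treated
arbitrary interaction graphs and every critical order $2m\ge4$. Both
\cite{LSSX} and \cite{MZ} use exchangeable pairs and analyze the conditional
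law of a few rows of the adjacency matrix. In the generality of \cite{MZ}, the
analysis involves auxiliary contractive kernels, resolvent estimates,
cumulant bounds of every order, expansions of row means and covariances, and
separate arguments for several classes of subgraphs.

We prove the two main theorems of \cite{MZ} without these tools and without
Stein's equation. Let $P$ be the edge density, $p$ the maximizer and
$N=\binom n2$. Theorem~\ref{thm:main} approximates $n^{1/m}(P-p)$ by an explicit
non-Gaussian law at rate $n^{-1/m}$ in a calibrated window.
Theorem~\ref{thm:gauss} gives the Gaussian approximation under fixed
perturbations. Both are deduced from one pointwise estimate,
Theorem~\ref{thm:score}, for the density $f_n$ of $U=P+G/\sqrt N$, where $G$ is
an independent standard normal variable:
\[
 (\log f_n)'(u)=n^2\Phi'(u)+nC_n'(u)+\text{error}.
\]
Here $C_n$ is the finite-size correction defined in \eqref{eq:Cn}.

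The proof of this estimate has three steps. First, $(\log f_n)'(u)$ equals
$N(\E[P\mid U=u]-u)$. Conditioning on $U$ adds a quadratic penalty to the
Hamiltonian, and the penalty removes the criticality. We can then center the
edges at a deterministic value. Second, we bound the local field at an edge by
$O(n^{-1/2})$ in $L^4$. The degrees enter the mean-field equations linearly,
with an invertible coefficient. Every other contribution is multiplied by the
normalized operator norm of the centered adjacency matrix or by a centered
degree, and both are small, so the bound closes on itself. Third, we replace
one centered edge of a subgraph by its conditional mean. This gives a loop
equation relating the expectations of centered subgraphs. Three applications
of it show that every subgraph on four or more vertices is negligible. Three
scalar equations remain, for the two-star, the triangle and the edge.

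Several ingredients come from earlier work. Adding a Gaussian variable is the
Hubbard--Stratonovich device, used by Ellis and Newman~\cite{EN} for
Curie--Weiss models. A vertex-indexed version appears in \cite{MX}. In those
papers the conditional law is a product measure, which is not the case here.
Lemma~\ref{lem:centered} is a form of Chatterjee's moment
inequality~\cite{Ch}. Such inequalities were used to derive mean-field
equations for codegrees by Chatterjee and Dey~\cite{CDey}, and for Ising
models by Deb and Mukherjee~\cite{DM}. The expansion in centered subgraphs is
Janson's~\cite{Jan}, and loop equations are a standard tool for random
matrices~\cite{Gui}. The formula for $C_n$, the observation that only two-stars
and triangles contribute to it, and inequality \eqref{eq:amgm} are due to
\cite{MZ}. All three are rederived here, and no result of \cite{MZ} or
\cite{LSSX} is used.

Section~\ref{sec:model} defines the model and states the results.
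Section~\ref{sec:smooth} introduces the conditional laws.
Sections~\ref{sec:moments} and~\ref{sec:loop} contain the moment bounds and the
loop equations, and Section~\ref{sec:proofs} proves the theorems.
Appendix~\ref{app:local} proves a localization lemma, and
Appendix~\ref{app:compare} proves an elementary lemma on densities.

\section{Model and main results}\label{sec:model}
\subsection{The model and the critical regime}
We identify a simple graph on $[n]$ with its adjacency matrix $X$ and write
$E=\sum_{i<j}X_{ij}$ and $P=E/N$. Let $F_1,\dots,F_k$ be fixed simple graphs
with no isolated vertices, where $F_r$ has $v_r$ vertices and $e_r\ge2$ edges.
Let $\inj(F,X)$ be the number of injective homomorphisms from $F$ to $X$. The
model is
\begin{equation}\label{eq:model}
 \Pp_n(X)\propto e^{\mathcal H_n(X)},\qquad
 \mathcal H_n(X)=h_nE+\sum_{r=1}^kb_{r,n}n^{2-v_r}\inj(F_r,X).
\end{equation}
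Given $h_*\in\R$ and $b_r\ge0$, define on $[0,1]$
\[
 B(x)=\sum_rb_rx^{e_r},\qquad I(x)=x\log x+(1-x)\log(1-x),\qquad
 \Phi(x)=\frac{h_*x}2+B(x)-\frac{I(x)}2 .
\]

\begin{pcassumption}
The function $\Phi$ has a unique global maximizer $p\in(0,1)$. For some integer
$m\ge2$,
\[
 \Phi^{(j)}(p)=0\quad(1\le j<2m),\qquad a_\star=-\frac{\Phi^{(2m)}(p)}{(2m-1)!}>0.
\]
The parameters are $b_{r,n}=b_r+\theta_{r,n}/n$ and $h_n=h_*+\kappa_n/n$, where
$|\kappa_n|+\sum_r|\theta_{r,n}|\le K$ for a fixed $K$.
\end{pcassumption}

This assumption is in force throughout the paper. The constants $c,C>0$, and
those implicit in $O(\cdot)$, depend only on the graphs $F_r$, on $h_*$, $b_r$
and $K$, and on any further data fixed in the statement at hand. All assertions
are for sufficiently large $n$, with a threshold that has the same dependence.
We write $\dW$ and $\dK$ for the $1$-Wasserstein and Kolmogorov distances, $G$
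for a standard normal variable independent of $X$, and $\sigma(z)=e^z/(1+e^z)$.

\subsection{The finite-size correction}
Let $a(F)$ be the number of unordered pairs of adjacent edges of $F$, and let
$\triangle(F)$ be its number of triangles. Put $\nu(x)=x(1-x)$ and
\[
 t(x)=\sum_rb_ra(F_r)x^{e_r-2},\quad
 \tau(x)=\sum_rb_r\triangle(F_r)x^{e_r-3},\quad
 s(x)=\sum_rb_r\Bigl[\tbinom{v_r}2-1\Bigr]x^{e_r}.
\]
We have $\Phi''=B''-1/(2\nu)$. Since $a(F_r)\le\binom{e_r}2$ and $\Phi''(p)=0$,
\begin{equation}\label{eq:half}
 2\nu(p)t(p)\le\nu(p)B''(p)=\tfrac12 .
\end{equation}
The following functions are therefore smooth near $p$:
\begin{equation}\label{eq:Cn}
 \begin{aligned}
 \Gamma&=-\nu t-\tfrac12\log(1-2\nu t)+3\tau^2\nu^3,\\
 C_n(x)&=\Gamma(x)-s(x)+\sum_r\theta_{r,n}x^{e_r}+\frac{\kappa_nx}2 .
 \end{aligned}
\end{equation}
Each derivative of $C_n$ is bounded near $p$, uniformly in $n$. With
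$v_0=\nu/(1-2\nu t)$ and $w_2=8t^2v_0+36\tau^2\nu^2$, differentiation gives
\begin{equation}\label{eq:Gammaprime}
 2\Gamma'=2t'(v_0-\nu)+12\tau\tau'\nu^3+\tfrac12\nu'w_2 .
\end{equation}

\subsection{Non-Gaussian approximation in the calibrated window}
For $1\le j\le m$, set $\beta_{j,n}=n^{1-j/m}C_n^{(j)}(p)$. Let $\zeta_n$ have
density proportional to $e^{-V_n}$, where
\[
 V_n(z)=\frac{a_\star}{2m}z^{2m}-\sum_{j=1}^m\frac{\beta_{j,n}}{j!}z^j .
\]
The first result is \cite[Theorem~2.2]{MZ}.

\begin{theorem}\label{thm:main}
Assume \textup{(PC)} and $\sup_n\sum_{j\le m}|\beta_{j,n}|\le L<\infty$. Then
$W_n=n^{1/m}(P-p)$ satisfies
\[
 \E|W_n|^{2m}\le C,\qquad \dW(W_n,\zeta_n)+\dK(W_n,\zeta_n)\le Cn^{-1/m}.
\]
Moreover, $c\le\Var(\zeta_n)\le C$ and
\[
 \E E=Np+Nn^{-1/m}\E\zeta_n+O(n^{2-2/m}),\qquad
 \Var(E)=N^2n^{-2/m}\Var(\zeta_n)\{1+O(n^{-1/m})\}.
\]
The constants are uniform over all parameter sequences with the given bounds
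$K$ and $L$.
\end{theorem}

\subsection{Gaussian approximation under fixed perturbations}
Suppose now that $\theta_{r,n}$ and $\kappa_n$ do not depend on $n$, so that
$C_n$ does not either. Put $\ell=h_*+2B'$ and $g(x)=\sigma(\ell(x))-x$. Near
$p$, define
\begin{equation}\label{eq:Gn}
 D_n=\Phi'+\frac{C_n'}n,\qquad G_n=g+\frac{\sigma'(\ell)}n\,(2C_n'-gw_2).
\end{equation}

\begin{theorem}\label{thm:gauss}
Assume \textup{(PC)} with fixed correction coefficients and $C_n'(p)\ne0$, and
put $\omega=n^{-1/(2m-1)}$. In a small fixed neighborhood of $p$, the functions
$D_n$ and $G_n$ have unique zeros $x_n$ and $p_n$. The numbers
$\Lambda_n=-D_n'(x_n)$ and $\lambda_n=-G_n'(p_n)$ are positive, and the
following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item The variable $Z_n^*=n\sqrt{\Lambda_n}\,(P-x_n)$ satisfies
\[
 \dW(Z_n^*,G)+\dK(Z_n^*,G)\le C\omega^{m-1}.
\]
\item The variable $Z_n=(P-p_n)\sqrt{N\lambda_n/\nu(p)}$ satisfies
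\[
 \dW(Z_n,G)+\dK(Z_n,G)\le C\omega .
\]
Moreover, taking the real root,
\begin{align*}
 \E P&=p_n+O(n^{-1})=p+\sqrt[2m-1]{\frac{C_n'(p)}{a_\star n}}+O(\omega^2),\\
 \Var(E)&=\frac{N\nu(p)}{\lambda_n}\{1+O(\omega)\}
 =\frac{n^{(6m-4)/(2m-1)}\{1+O(\omega)\}}
 {4(2m-1)a_\star^{1/(2m-1)}|C_n'(p)|^{(2m-2)/(2m-1)}} .
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) is \cite[Theorem~2.3]{MZ}. In that paper the coefficient of $1/n$ in
$G_n$ is introduced as
\[
 \sigma'(\ell)\Bigl\{2t'(v_0-\nu)-2s'+12\tau\tau'\nu^3+\kappa_n
 +2\sum_r\theta_{r,n}e_rx^{e_r-1}\Bigr\}+\tfrac12\sigma''(\ell)w_2 .
\]
This agrees with \eqref{eq:Gn}, by \eqref{eq:Gammaprime} and the identity
$\sigma''(\ell)=\sigma'(\ell)(\nu'-2g)$. There $G_n$ is also modified away from
$p$, which does not affect $p_n$ or $\lambda_n$. The rate in (a) is better than
that in (b) when $m\ge3$. We do not discuss the corollaries on subgraph counts
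in \cite{MZ}.
\end{remark}

\subsection{The smoothed edge density}
Both theorems are consequences of the following estimate, which needs no
calibration.

\begin{theorem}\label{thm:score}
Assume \textup{(PC)}, and let $f_n$ be the density of $U=P+G/\sqrt N$. There is
$\delta>0$ such that, for $|y|\le\delta$,
\begin{equation}\label{eq:score}
 (\log f_n)'(p+y)=n^2\Phi'(p+y)+nC_n'(p+y)
 +O\bigl(1+n|y|^{2m-2}+n^2|y|^{4m-3}\bigr).
\end{equation}
For every fixed $\delta'>0$, the probability that $|U-p|>\delta'$ is at most
$Ce^{-cn^2}$.
\end{theorem}

\section{Gaussian smoothing and conditional logits}\label{sec:smooth}
\subsection{The conditional laws}
Given $U=u$, the graph has the law
\[
 \Q_u(X)\propto\exp\{\mathcal H_n(X)-N(P-u)^2/2\}.
\]
This law is exchangeable, meaning invariant under permutations of the vertices.
Differentiating $f_n(u)=\sqrt{N/2\pi}\,\E e^{-N(P-u)^2/2}$ gives
\begin{equation}\label{eq:tweedie}
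 (\log f_n)'(u)=N(\E_{\Q_u}P-u).
\end{equation}

We parametrize $u$ by the value $x$ at which the edges will be centered. With
$(n)_j$ denoting the falling factorial, put
\begin{equation}\label{eq:udef}
 \tilde b_r=b_{r,n}\frac{(n-2)_{v_r-2}}{n^{v_r-2}},\qquad
 u_n(x)=x+I'(x)-h_n-2\sum_r\tilde b_re_rx^{e_r-1}+\frac{1-2x}{2N}.
\end{equation}
Since $\tilde b_r=b_r+n^{-1}\{\theta_{r,n}-b_r[\binom{v_r}2-1]\}+O(n^{-2})$, we
have, near $p$,
\begin{equation}\label{eq:uexp}
 x-u_n(x)=2\Phi'(x)+\frac2n\{C_n'(x)-\Gamma'(x)\}+O(n^{-2}).
\end{equation}

From here to the end of Section~\ref{sec:loop}, we fix $x$ with
$|x-p|\le\delta$, where $\delta>0$ is small, and set $u=u_n(x)$ and $\Q=\Q_u$.
Expectations and norms $\|\cdot\|_q$ refer to $\Q$, and $O_q(\eta)$ denotes a
variable whose $L^q$ norm is at most $C\eta$. Functions such as $\nu,t,\tau$ are
evaluated at $x$, and all bounds are uniform in $x$. Writing $\avg$ for an
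arithmetic mean, put
\[
 Y_{ij}=X_{ij}-x\ \ (i\ne j),\qquad Y_{ii}=0,\qquad
 d_i=\avg_{j\ne i}Y_{ij},\qquad \bar Y=\avg_id_i=P-x .
\]

\subsection{Rooted counts and the logit expansion}
A \emph{rooted graph} $R$ is a fixed simple graph with two nonadjacent roots,
labelled $1$ and $2$, and $|R|\ge1$ further vertices, called \emph{free}. The
roots may be isolated, but the free vertices may not. Its \emph{count} is
\[
 T_R=\avg_{\psi}\prod_{ab\in E(R)}Y_{\psi(a)\psi(b)},
\]
where $\psi$ ranges over the injections $V(R)\to[n]$ that fix $1$ and $2$. The
count does not depend on $X_{12}$.

Four rooted graphs have a special role. The graph $R_0$ is a single edge between
two free vertices. The graphs $R_1$, $R_2$ and $R_3$ have one free vertex, which
is joined to $1$, to $2$ and to both roots, respectively. These three are the
only rooted graphs with $|R|=1$. We abbreviate $T_{R_j}$ to $T_j$, and likewise
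for other quantities indexed by $R$. We write $R\cong H$ if $R$ is isomorphic to
$H$ once isolated roots are discarded. The two-star is denoted by $P_3$.

\begin{lemma}\label{lem:logit}
The conditional probability of $X_{12}=1$ given the other edges is
$\sigma(I'(x)+\Delta_{12})$, where
\[
 \Delta_{12}=\sum_Rc_RT_R .
\]
The sum is over a fixed finite family of rooted graphs, the coefficients $c_R$
are deterministic and bounded, and $c_1=c_2$. Up to errors $O(n^{-1})$,
\begin{equation}\label{eq:coeff}
 c_1=2t,\quad c_3=6\tau,\quad c_0+2c_1=2B''-1,\quad
 \sum_{R\cong P_3}c_R=2t',\quad\sum_{R\cong K_3}c_R=2\tau' .
\end{equation}
\end{lemma}

\begin{proof}
Switching on the edge $12$ increases $\inj(F_r,X)$ by the number of copies in
which some ordered edge $(a,b)$ of $F_r$ is mapped to $(1,2)$. Substitute
$X=x+Y$ on the other edges of these copies. The increment of $\mathcal H_n$ is
then
\[
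 h_n+\sum_r\tilde b_r\sum_{(a,b)}\ \sum_{S\subseteq E(F_r)\setminus\{ab\}}
 x^{e_r-1-|S|}\,T_{(S;a,b)},
\]
where $(S;a,b)$ is the rooted graph with edge set $S$ and roots $a,b$, and the
count is $1$ if $S$ is empty. The increment of $N(P-u)^2/2$ is
\[
 \frac{E-X_{12}}N-u+\frac1{2N}
 =x-u+\frac{1-2x}{2N}+\frac{n-2}N(T_1+T_2)+\frac1N\binom{n-2}2T_0 .
\]
By \eqref{eq:udef}, the constant term of the difference is exactly $I'(x)$.

It remains to count pairs consisting of an ordered edge $(a,b)$ and a set $S$.
There are $2a(F_r)$ pairs that give $R_1$, as many that give $R_2$, and
$6\triangle(F_r)$ that give $R_3$. The numbers of pairs in which $S$ is an edge,
a two-star or a triangle are
\[
 2e_r(e_r-1),\qquad 2(e_r-2)a(F_r),\qquad 2(e_r-3)\triangle(F_r).
\]
The penalty contributes $-1+O(n^{-1})$ to $c_0$ and $O(n^{-1})$ to $c_1=c_2$.
Since $\tilde b_r=b_r+O(n^{-1})$, this proves \eqref{eq:coeff}.
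\end{proof}

By \eqref{eq:half}, \eqref{eq:coeff} and $\Phi''(p)=0$, for small $\delta$ we
have
\begin{equation}\label{eq:gaps}
 1-\nu c_1\ge c,\qquad 1-\nu(c_0+2c_1)=\nu(1-2\Phi'')+O(n^{-1})\ge c .
\end{equation}
The second inequality is the gain from conditioning on $U$. Without the penalty,
its left side would vanish to leading order at $x=p$.

Define $\Delta_e$ for every edge $e$ by relabelling, and split
\[
 Y_e=\xi_e+M_e,\qquad M_e=\sigma(I'(x)+\Delta_e)-x .
\]
Then $\xi_e$ has conditional mean zero given the other edges. Since $\Delta_e$
is bounded, Taylor's formula gives, for a bounded deterministic $\gamma$,
\begin{equation}\label{eq:taylor}
 M_e=\nu\Delta_e+\tfrac12\nu\nu'\Delta_e^2+\gamma\Delta_e^3+O(\Delta_e^4).
\end{equation}

\subsection{Localization and conditionally centered sums}
We need two preliminary bounds. The first is qualitative, and its proof is in
Appendix~\ref{app:local}.

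\begin{lemma}\label{lem:local}
For every $\varepsilon>0$ there are $\delta,c>0$ such that, for
$|x-p|\le\delta$, the event
\[
 \mathcal G_\varepsilon=\Bigl\{\|Y\|_{\op}\le\varepsilon n,\ \max_i|d_i|\le\varepsilon\Bigr\}
\]
has $\Q$-probability at least $1-e^{-cn}$.
\end{lemma}

\begin{lemma}\label{lem:centered}
Let $\mathcal A$ be a nonempty set of edges, and let $\phi_e$, $e\in\mathcal A$,
be functions of the edges outside $\mathcal A$. Then, for $q\in\{2,4\}$,
\[
 \Bigl\|\avg_{e\in\mathcal A}\phi_e\xi_e\Bigr\|_q
 \le C|\mathcal A|^{-1/2}\max_{e\in\mathcal A}\|\phi_e\|_q .
\]
\end{lemma}

\begin{proof}
By homogeneity, assume $\max_e\|\phi_e\|_q=1$. For $e\ne e'$, let
$\gamma_{ee'}=C/n$ if the two edges share a vertex, and $\gamma_{ee'}=C/n^2$
otherwise. These numbers bound the proportion of injections that use $e$ in each
count appearing in $\Delta_{e'}$. Hence, for suitable $C$, flipping $e$ changes
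$\xi_{e'}$ by at most $\gamma_{ee'}$. Also $\sum_{e'}\gamma_{ee'}\le C$.

Put $S=\sum_{e\in\mathcal A}\phi_e\xi_e$, and let $S_e$ be its value when $X_e$
is set to zero. Then
\[
 |S-S_e|\le A_e:=|\phi_e|+\sum_{e'\in\mathcal A\setminus\{e\}}\gamma_{ee'}|\phi_{e'}|,
 \qquad\|A_e\|_q\le C .
\]
Neither $\phi_e$ nor $S_e$ depends on $X_e$, so $\E[\phi_e\xi_eS_e^{q-1}]=0$. By
H\"older's inequality,
\begin{align*}
 \|S\|_q^q=\sum_{e\in\mathcal A}\E[\phi_e\xi_e(S^{q-1}-S_e^{q-1})]
 &\le(q-1)\sum_{e\in\mathcal A}\E\bigl[|\phi_e|A_e(|S|+A_e)^{q-2}\bigr]\\
 &\le C|\mathcal A|(\|S\|_q+1)^{q-2}.
\end{align*}
It follows that $\|S\|_q\le C|\mathcal A|^{1/2}$.
\end{proof}

\section{Moment bounds for rooted counts}\label{sec:moments}
\subsection{First-order bounds}
A \emph{star average} is an expression
$\avg_{w\in\mathcal V}Y_{i_1w}\cdots Y_{i_jw}$, where $i_1,\dots,i_j$ are
$j\ge1$ distinct vertices and $\mathcal V$ is a set of at least $n/3$ other
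vertices. Lemma~\ref{lem:centered}, applied to the edges $i_1w$, gives
\begin{equation}\label{eq:star}
 \avg_{w\in\mathcal V}Y_{i_1w}Y_{i_2w}\cdots Y_{i_jw}
 =\avg_{w\in\mathcal V}M_{i_1w}Y_{i_2w}\cdots Y_{i_jw}+O_4(n^{-1/2}).
\end{equation}

\begin{proposition}\label{prop:first}
If $\delta$ is small enough, then $\Delta_{12}$, $M_{12}$ and all star averages
are $O_4(n^{-1/2})$.
\end{proposition}

\begin{proof}
Let $\varepsilon\in(0,1)$, and take $\delta$ as in Lemma~\ref{lem:local}. The
constants $C$ in this proof do not depend on $\varepsilon$. Put
\[
 \Theta=\|M_{12}\|_4+\|d_1\|_4,\qquad\eta=\sqrt\varepsilon\,\Theta+n^{-1/2}.
\]
Note that $\|\bar Y\|_4\le\Theta$. We show that $\Theta\le C\eta$. The variables
below are bounded, so the complement of $\mathcal G_\varepsilon$ contributes
less than $n^{-1/2}$ to their norms.

\proofstep{1. Stars with at least two edges.}
Let $j\ge2$ be fixed and $\mathcal V=[n]\setminus\{i_1,\dots,i_j\}$. Define a
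vector $\mathsf v$ by $\mathsf v_w=M_{i_1w}Y_{i_3w}\cdots Y_{i_jw}$ for
$w\notin\{i_1,i_3,\dots,i_j\}$, and $\mathsf v_w=0$ otherwise. The average on
the right of \eqref{eq:star} equals $(Y\mathsf v)_{i_2}/(n-j)$. By
exchangeability, its law is the same for each of the $n-j+1$ choices of $i_2$.
On $\mathcal G_\varepsilon$, the bound $|Y_{iw}|\le1$ and H\"older's inequality
give
\[
 \sum_i(Y\mathsf v)_i^4
 \le\Bigl(\sum_w|\mathsf v_w|\Bigr)^2\varepsilon^2n^2\sum_w\mathsf v_w^2
 \le\varepsilon^2n^4\sum_w\mathsf v_w^4 .
\]
Since $\|\mathsf v_w\|_4\le\Theta$, taking expectations shows that this star
average is $O_4(\eta)$.

\proofstep{2. Rooted graphs with at least two edges.}
We claim that $T_R=O_4(\eta)$ whenever $R$ has at least two edges. Suppose first
that some free vertex has degree at least two. Fix the images of all the other
vertices and average over the image of this one. Up to $O(n^{-1})$, the result
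is a star average from Step~1 times a factor bounded by one. The claim follows
from Minkowski's inequality.

Otherwise every free vertex has degree one, and
$T_R=\bar Y^{j_0}d_1^{j_1}d_2^{j_2}+O(n^{-1})$, where $j_0+j_1+j_2\ge2$ is the
number of edges. On $\mathcal G_\varepsilon$ each factor is at most
$\varepsilon$ in absolute value, and the claim again follows.

\proofstep{3. The linear terms.}
The rooted graphs with one edge are $R_0,R_1,R_2$. By Step~2,
\begin{equation}\label{eq:Delta0}
 \Delta_{ij}=\Delta_{ij}^0+O_4(\eta),\qquad\Delta_{ij}^0=c_1(d_i+d_j)+c_0\bar Y .
\end{equation}
We have $\|\Delta_{ij}^0\|_4\le C\Theta$, and $|\Delta_{ij}^0|\le C\varepsilon$
on $\mathcal G_\varepsilon$. Since $\sigma'$ and $\sigma''$ are bounded,
\begin{equation}\label{eq:Mlinear}
 M_{ij}=\nu\Delta_{ij}^0+O\bigl(|\Delta_{ij}-\Delta_{ij}^0|+(\Delta_{ij}^0)^2\bigr)
 =\nu c_1(d_i+d_j)+\nu c_0\bar Y+O_4(\eta).
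\end{equation}
Average over $j\ne i$, and apply \eqref{eq:star} to the star average $d_i$. This
gives
\[
 (1-\nu c_1)d_i=\nu(c_0+c_1)\bar Y+O_4(\eta).
\]
Averaging over $i$ gives $\{1-\nu(c_0+2c_1)\}\bar Y=O_4(\eta)$. By
\eqref{eq:gaps}, first $\bar Y$ and then $d_i$ is $O_4(\eta)$. By
\eqref{eq:Mlinear}, so is $M_{ij}$. Thus
$\Theta\le C\sqrt\varepsilon\,\Theta+Cn^{-1/2}$.

Now fix $\varepsilon$ so that $C\sqrt\varepsilon\le1/2$. Then
$\Theta\le Cn^{-1/2}$, and the remaining assertions follow from
\eqref{eq:Delta0} and \eqref{eq:star}.
\end{proof}

The value of $\delta$ is now fixed for the rest of this section and the next.

\subsection{Counts with at least two free vertices}
\begin{proposition}\label{prop:second}
If $|R|\ge2$, then $T_R=O_2(n^{-1})$. Consequently,
\begin{equation}\label{eq:Msecond}
 M_{12}=\nu(c_1T_1+c_1T_2+c_3T_3)+O_2(n^{-1}).
\end{equation}
\end{proposition}

\begin{proof}
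\proofstep{1. The case $R\ne R_0$.}
There are distinct free vertices $a,b$ such that $a$ has a neighbor $w\ne b$.
Indeed, if some edge meets a root, take it as $aw$, with $w$ the root. If not,
$R$ has at least three free vertices, and $aw$ can be any edge.

Fix distinct images in $[n]$ for all vertices other than $a,b$, with the roots
mapped to themselves, and identify these vertices with their images. Choose two
disjoint sets $\mathcal V,\mathcal V'$ of at least $n/3$ unused vertices each.
Let $T'$ be the average of the edge product over the images $i\in\mathcal V$ of
$a$ and $j\in\mathcal V'$ of $b$. The count $T_R$ is the average of the
relabellings of $T'$ by all permutations of $[n]$ that fix the roots. Hence
$\|T_R\|_2\le\|T'\|_2$ by exchangeability.

Write $T'=\avg_{i\in\mathcal V}\phi_iY_{wi}$. Each $\phi_i$ is the product of a
factor bounded by one and a star average over $\mathcal V'$, which collects the
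edges at $b$. Thus $\|\phi_i\|_4\le Cn^{-1/2}$. No $\phi_i$ depends on an edge
between $w$ and $\mathcal V$. Splitting $Y_{wi}=\xi_{wi}+M_{wi}$ and applying
Lemma~\ref{lem:centered}, we obtain
\[
 \|T'\|_2\le Cn^{-1/2}\max_i\|\phi_i\|_2+\|M_{12}\|_4\max_i\|\phi_i\|_4\le Cn^{-1}.
\]

\proofstep{2. The case $R=R_0$.}
Since $T_0=\bar Y+O(n^{-1})$, it suffices to bound $\bar Y$. Apply
Lemma~\ref{lem:centered} to the set of all $N$ edges, and then use
\eqref{eq:taylor} and Proposition~\ref{prop:first}:
\[
 \bar Y=\avg_eM_e+O_2(n^{-1})=\nu\avg_e\Delta_e+O_2(n^{-1}).
\]
Averaging a count $T_R$ over the positions of its roots gives $\bar Y$ if $R$
has one edge. If $R$ has more edges, it gives, up to $O(n^{-1})$, the count of a
rooted graph with isolated roots and at least three free vertices. That count is
$O_2(n^{-1})$ by Step~1. Hence $\bar Y=\nu(c_0+2c_1)\bar Y+O_2(n^{-1})$, and
\eqref{eq:gaps} gives $\bar Y=O_2(n^{-1})$.

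Finally, \eqref{eq:Msecond} follows from Lemma~\ref{lem:logit} and
\eqref{eq:taylor}, because $\Delta_{12}^2=O_2(n^{-1})$.
\end{proof}

\section{Loop equations for centered subgraphs}\label{sec:loop}
For a fixed simple graph $H$, placed in $[n]$ in any way, define
\[
 \mu(H)=\E\prod_{e\in E(H)}Y_e .
\]
By exchangeability, this depends only on the isomorphism type of $H$ with its
isolated vertices removed, and $\E T_R=\mu(R)$. Applying
Proposition~\ref{prop:second} to $H$ with two isolated roots added gives
\begin{equation}\label{eq:mu1}
 \mu(H)=O(n^{-1})\qquad\text{if $H$ has at least one edge.}
\end{equation}
Our aim is to compute $\mu(K_2)=\E P-x$ up to $O(n^{-2})$.

\subsection{Products of rooted counts}
Let $R\cdot R'$ be the rooted graph obtained by gluing $R$ and $R'$ at their
roots, with their free vertices kept disjoint.

\begin{lemma}\label{lem:product}
For rooted graphs $R,R',R''$,
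\begin{align*}
 \E[T_RT_{R'}]&=\mu(R\cdot R')+\frac{\nu^{|E(R)|}}n\,\mathbf 1_{\{R=R',\ |R|=1\}}+O(n^{-2}),\\
 \E[T_RT_{R'}T_{R''}]&=\mu(R\cdot R'\cdot R'')+O(n^{-2}).
\end{align*}
\end{lemma}

\begin{proof}
Each product is an average over independent uniform injections. With probability
$1-O(n^{-1})$, all free vertices have distinct images. By \eqref{eq:mu1}, this
case contributes the stated value of $\mu$, up to $O(n^{-2})$.

With probability $O(n^{-1})$, exactly one pair of free vertices has a common
image, and all remaining cases have total probability $O(n^{-2})$. When one pair
is merged, an edge can be repeated only if it joins the merged vertex to a root.
The identity $Y_e^2=\nu+(1-2x)Y_e$ turns the product into a bounded linear
combination of products over simple graphs. By \eqref{eq:mu1}, each of these has
expectation $O(n^{-1})$, except for a possible constant term. A constant term
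occurs only if every edge is repeated. This forces two factors, with $R=R'$ and
$|R|=1$. In that case the constant is $\nu^{|E(R)|}$, and the merger has
probability $1/(n-2)$.
\end{proof}

\subsection{Graphs on at least four vertices}
\begin{proposition}\label{prop:four}
If $H$ has at least four nonisolated vertices, then $\mu(H)=O(n^{-2})$.
\end{proposition}

\begin{proof}
Let $ab$ be an edge of $H$. Delete it, and add a new vertex joined to $a$, to
$b$, or to both. Call the resulting graphs $H_a$, $H_b$ and $H_{ab}$. We first
prove the loop equation
\begin{equation}\label{eq:loop}
 \mu(H)=\nu c_1\{\mu(H_a)+\mu(H_b)\}+\nu c_3\,\mu(H_{ab})+O(n^{-2}).
\end{equation}
Let $R$ be $H-ab$ rooted at $a,b$, with any other isolated vertices removed.
Then $|R|\ge2$. Since $T_R$ does not depend on $X_{12}$,
\[
 \mu(H)=\E[T_RY_{12}]=\E[T_RM_{12}].
\]
Substitute \eqref{eq:Msecond}. The remainder contributes $O(n^{-2})$, because
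$T_R=O_2(n^{-1})$. Lemma~\ref{lem:product} now gives \eqref{eq:loop}.

Keep this $R$, and write $[R']=\mu(R\cdot R')$. Equation \eqref{eq:loop} reads
\[
 \mu(H)=\nu c_1([R_1]+[R_2])+\nu c_3[R_3]+O(n^{-2}),
\]
so it is enough to bound $[R_1]$, $[R_2]$ and $[R_3]$. By
Lemma~\ref{lem:product}, Proposition~\ref{prop:second} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:split}
 [R']=\E[T_RT_{R'}]+O(n^{-2})=O(n^{-2})\qquad\text{whenever }|R'|\ge2 .
\end{equation}
Let $w$ be the free vertex of $R_1$ or $R_3$. The graphs $R\cdot R_1$ and
$R\cdot R_3$ have at least four nonisolated vertices, so we may apply
\eqref{eq:loop} to them at the edge $1w$.

For $R\cdot R_3$, the vertex $w$ remains joined to $2$. All three resulting
graphs therefore have the form $R\cdot R'$ with $|R'|=2$, and \eqref{eq:split}
gives $[R_3]=O(n^{-2})$.

For $R\cdot R_1$, joining the new vertex only to $1$ leaves $w$ isolated and
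reproduces $R\cdot R_1$. The other two graphs have the form $R\cdot R'$ with
$|R'|=2$. Hence $(1-\nu c_1)[R_1]=O(n^{-2})$, and \eqref{eq:gaps} gives
$[R_1]=O(n^{-2})$. The same argument applies to $[R_2]$.
\end{proof}

\subsection{The two-star, the triangle and the edge}
\begin{proposition}\label{prop:mean}
Uniformly for $|x-p|\le\delta$,
\[
 \E_{\Q}P=x+\frac{2\Gamma'(x)}{n\{1-2\Phi''(x)\}}+O(n^{-2}).
\]
\end{proposition}

\begin{proof}
In this proof, $\approx$ means equality up to $O(n^{-2})$. A graph glued from two
or three rooted graphs has at least four nonisolated vertices, except for
$R_1\cdot R_1\cong R_2\cdot R_2\cong P_3$. By Lemma~\ref{lem:product} and
Proposition~\ref{prop:four}, every product of two or three counts therefore has
expectation $O(n^{-2})$, with the exceptions
\begin{equation}\label{eq:gram}
 \E T_1^2=\E T_2^2\approx\mu(P_3)+\frac\nu n,\qquad\E T_3^2\approx\frac{\nu^2}n .
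\end{equation}
In particular, $\E[T_j\Delta_{12}^2]\approx0$ and $\E\Delta_{12}^3\approx0$.
Proposition~\ref{prop:first} gives $\E|T_j\Delta_{12}^3|\approx0$ for $j=1,3$,
and $\E\Delta_{12}^4\approx0$. Thus \eqref{eq:taylor}, \eqref{eq:coeff} and
\eqref{eq:gram} yield
\begin{align*}
 \mu(P_3)&=\E[T_1M_{12}]\approx\nu c_1\E T_1^2\approx2\nu t\{\mu(P_3)+\nu/n\},\\
 \mu(K_3)&=\E[T_3M_{12}]\approx\nu c_3\E T_3^2\approx6\tau\nu^3/n,\\
 \mu(K_2)&=\E M_{12}\approx\nu\E\Delta_{12}+\tfrac12\nu\nu'\E\Delta_{12}^2 .
\end{align*}
The first line gives $\E T_1^2\approx v_0/n$ and $\mu(P_3)\approx(v_0-\nu)/n$.
Hence
\[
 \E\Delta_{12}^2\approx2c_1^2\E T_1^2+c_3^2\E T_3^2\approx w_2/n .
\]
The only graphs on at most three vertices with no isolated vertex are $K_2$,
$P_3$ and $K_3$. So Proposition~\ref{prop:four}, \eqref{eq:coeff} and
\eqref{eq:mu1} give
\[
 \E\Delta_{12}=\sum_Rc_R\,\mu(R)\approx(2B''-1)\mu(K_2)+2t'\mu(P_3)+2\tau'\mu(K_3).
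\]
Substitute these expressions in the equation for $\mu(K_2)$, and use
$1-\nu(2B''-1)=\nu(1-2\Phi'')$. The result is
\[
 (1-2\Phi'')\mu(K_2)\approx\frac1n\bigl\{2t'(v_0-\nu)+12\tau\tau'\nu^3+\tfrac12\nu'w_2\bigr\}.
\]
By \eqref{eq:Gammaprime}, the right side is $2\Gamma'/n$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
Unmarked expectations again refer to $\Pp_n$ and the independent variable $G$.

\subsection{Proof of the smoothed density estimate}
\begin{proof}[Proof of Theorem~\ref{thm:score}]
The tail bound follows from \eqref{eq:macro} in Appendix~\ref{app:local} and the
Gaussian tail of $G$.

Let $\delta_1$ be a radius for which Proposition~\ref{prop:mean} holds. By
\eqref{eq:uexp},
\[
 u_n(x)-x=O(|x-p|^{2m-1}+n^{-1}).
\]
After decreasing $\delta_1$, the intermediate value theorem shows that every
$u=p+y$ with $|y|\le\delta_1/2$ equals $u_n(x)$ for some $x$ with
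$|x-p|\le\delta_1$. For this $x$,
\begin{equation}\label{eq:xu}
 |x-p|\le C(|y|+n^{-1}),\qquad|x-u|\le C(|y|^{2m-1}+n^{-1}).
\end{equation}
Combining \eqref{eq:tweedie}, \eqref{eq:uexp} and Proposition~\ref{prop:mean},
we get
\begin{align*}
 (\log f_n)'(u)
 &=2N\Bigl\{\Phi'(x)+\frac{C_n'(x)-\Gamma'(x)}n
 +\frac{\Gamma'(x)}{n\{1-2\Phi''(x)\}}\Bigr\}+O(1)\\
 &=n^2\Phi'(x)+nC_n'(x)+O\bigl(1+n|\Phi'(x)|+n|\Phi''(x)|\bigr).
\end{align*}
Between $x$ and $u$ we have $|\Phi'|+|\Phi''|\le C(|y|^{2m-2}+n^{-2})$. By
\eqref{eq:xu}, replacing $x$ by $u$ in the two main terms costs at most
\[
 C\bigl\{n^2(|y|^{2m-2}+n^{-2})+n\bigr\}(|y|^{2m-1}+n^{-1})
 \le C\bigl(1+n|y|^{2m-2}+n^2|y|^{4m-3}\bigr).
\]
This proves \eqref{eq:score}.
\end{proof}

\subsection{Comparison of densities}
The next lemma converts an expansion of the smoothed density into bounds for the
unsmoothed variable. Its proof is in Appendix~\ref{app:compare}.

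\begin{lemma}\label{lem:compare}
Let $W$ be a bounded random variable independent of $G$, let
$0<\varepsilon\le\eta$, and let $\tilde f$ be the density of $W+\varepsilon G$.
Let $\zeta$ have density $\rho\propto e^{-V}$, and put
\[
 r(z)=\log\tilde f(z)-\log\tilde f(0)+V(z).
\]
Suppose that, for an interval $\mathcal I\supseteq[-1,1]$ and constants $c,C,j>0$,
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $V(z)\ge cz^2-C$ on $\R$, and $V\le C$ on $[-1,1]$;
\item $|r(z)|\le C\eta(1+|z|)^j$ and $V(z)-r(z)\ge cz^2-C$ on $\mathcal I$;
\item $\int_{\R\setminus\mathcal I}(1+z^{2m})(\tilde f+e^{-V})\dd z\le C\eta$.
\end{enumerate}
Then there is $C'$, depending only on $c,C,j,m$, such that for $\eta\le1/C'$,
\[
 \dW(W,\zeta)+\dK(W,\zeta)+|\E W-\E\zeta|+|\Var(W)-\Var(\zeta)|\le C'\eta .
\]
Moreover, $\E W^{2m}\le C'$ and $1/C'\le\Var(\zeta)\le C'$.
\end{lemma}

In both applications, $W+\varepsilon G$ is an affine image of $U$, and
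$\mathcal I$ is the image of $[p-\delta,p+\delta]$. The interval then contains
$[-n^c,n^c]$, and $\E(W+\varepsilon G)^{4m}$ is at most a power of $n$.
Condition (iii) thus follows from (i), the tail bound of
Theorem~\ref{thm:score} and the Cauchy--Schwarz inequality.

\subsection{Proof of the non-Gaussian approximation}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $W=W_n$, $V=V_n$, $\varepsilon=n^{1/m}/\sqrt N$ and $\eta=2n^{-1/m}$. Then
$W+\varepsilon G=n^{1/m}(U-p)$, and $\varepsilon\le\eta$ because $m\ge2$. The
$\beta_{j,n}$ are bounded, so $V_n(z)\ge a_\star z^{2m}/(4m)-C$ and (i) holds.

Put $y=n^{-1/m}z$. Integrating \eqref{eq:score} gives, for $|y|\le\delta$,
\begin{align*}
 \log\tilde f(z)-\log\tilde f(0)={}&n^2\{\Phi(p+y)-\Phi(p)\}+n\{C_n(p+y)-C_n(p)\}\\
 &+O\bigl(|y|+n|y|^{2m-1}+n^2|y|^{4m-2}\bigr).
\end{align*}
By Taylor's formula, the first two terms equal
$-V_n(z)+O(n^2|y|^{2m+1}+n|y|^{m+1})$. Since $2m-1\ge m+1$ and $4m-2\ge2m+1$,
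\[
 |r(z)|\le C|y|\bigl(1+n|y|^m+n^2y^{2m}\bigr)\le C|y|(1+z^{2m}).
\]
Writing $|y|=n^{-1/m}|z|$ gives the first condition in (ii). Using
$|y|\le\delta$, with $\delta$ small, gives the second. Lemma~\ref{lem:compare}
now yields the bounds on the distances, on $\E|W_n|^{2m}$ and on
$\Var(\zeta_n)$. The formulas for $\E E$ and $\Var(E)$ follow from
$E=Np+Nn^{-1/m}W_n$.
\end{proof}

\subsection{Center and slope under fixed perturbations}
Recall that $\omega^{2m-1}=n^{-1}$.

\begin{lemma}\label{lem:center}
Let $\chi$ be a fixed smooth function near $p$ with $\chi(p)\ne0$. Put
$D=\Phi'+\chi/n$ and $z_\star=\sqrt[2m-1]{\chi(p)/a_\star}$. If $\delta$ is
small, then $D$ has a unique zero $x_*$ in $[p-\delta,p+\delta]$, and
\begin{equation}\label{eq:center}
 x_*=p+z_\star\omega+O(\omega^2),\qquad
 -D'(x_*)=(2m-1)a_\star(z_\star\omega)^{2m-2}\{1+O(\omega)\}.
\end{equation}
Whenever $|x_*+v-p|\le\delta$,
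\begin{align}
 -vD(x_*+v)&\ge cv^2(\omega+|v|)^{2m-2},\label{eq:coercive}\\
 |D(x_*+v)-vD'(x_*)|&\le Cv^2(\omega+|v|)^{2m-3}.\label{eq:linear}
\end{align}
\end{lemma}

\begin{proof}
For bounded $z$, we have $nD(p+\omega z)=\chi(p)-a_\star z^{2m-1}+O(\omega)$.
The polynomial on the right has the simple zero $z_\star\ne0$. So $D$ has a zero
$x_*=p+z_\star\omega+O(\omega^2)$. The formula for $D'(x_*)$ follows from
$\Phi''(p+y)=-(2m-1)a_\star y^{2m-2}\{1+O(|y|)\}$.

The same expansion gives $-D'(p+y)\ge cy^{2m-2}-C/n$ for $|y|\le\delta$. All
norms on the space of affine functions on $[0,1]$ are equivalent, so
\[
 \int_0^1(x_*-p+\alpha v)^{2m-2}\dd\alpha\ge c(|x_*-p|+|v|)^{2m-2}
 \ge c'(\omega+|v|)^{2m-2}.
\]
Since $n^{-1}=o(\omega^{2m-2})$, integrating $D'$ from $x_*$ to $x_*+v$ proves
\eqref{eq:coercive}, and hence uniqueness. Finally, \eqref{eq:linear} follows
from $|D''(p+y)|\le C(|y|^{2m-3}+n^{-1})$.
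\end{proof}

\subsection{Proof of the Gaussian approximation}
\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
\proofstep{1. Part (a).}
Lemma~\ref{lem:center}, with $\chi=C_n'$, provides $x_n$ and shows that
$\Lambda_n\asymp\omega^{2m-2}$. Put $s_n=1/(n\sqrt{\Lambda_n})\asymp\omega^m$.
We apply Lemma~\ref{lem:compare} with $W=Z_n^*$, $V(z)=z^2/2$ and
$\eta=\varepsilon=1/(s_n\sqrt N)\asymp\omega^{m-1}$. Then
$W+\varepsilon G=(U-x_n)/s_n$.

Let $v=s_nz$ with $z\in\mathcal I$. We have $|x_n+v-p|\le C(\omega+|v|)$ and
$n^{-1}\le(\omega+|v|)^{2m-1}$. So \eqref{eq:score} becomes
\begin{equation}\label{eq:scoregauss}
 (\log\tilde f)'(z)=s_nn^2\bigl\{D_n(x_n+v)+O\bigl((\omega+|v|)^{4m-3}\bigr)\bigr\}.
\end{equation}
Note that $s_n^2n^2\Lambda_n=1$, $s_nn^2\asymp\omega^{2-3m}$ and
$\omega+|v|\le C\omega(1+|z|)$. Inserting \eqref{eq:linear} in
\eqref{eq:scoregauss} gives
\[
 (\log\tilde f)'(z)=-z+O\bigl(\omega^{m-1}(1+|z|)^{4m-3}\bigr).
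\]
Integrating from $0$ gives the first condition in (ii).

For $|z|\ge1$, we have $c\omega^m\le|v|\le2\delta$, and hence
\[
 (\omega+|v|)^{2m-1}\le C(\omega^{m-1}+\delta^{2m-2})|v| .
\]
If $\delta$ is small, \eqref{eq:coercive} shows that the error in
\eqref{eq:scoregauss} is at most half of $|D_n(x_n+v)|$. Therefore
\[
 z(\log\tilde f)'(z)\le-cn^2v^2\omega^{2m-2}\le-c'z^2\qquad(z\in\mathcal I,\ |z|\ge1).
\]
This gives the second condition in (ii). Lemma~\ref{lem:compare} proves (a), and
also gives
\begin{equation}\label{eq:gaussmoments}
 \E P=x_n+O(s_n\omega^{m-1})=x_n+O(n^{-1}),\qquad
 \Var(P)=\frac{1+O(\omega^{m-1})}{n^2\Lambda_n}.
\end{equation}

\proofstep{2. Part (b).}
Since $\ell=I'+2\Phi'$ and $\sigma(I'(x))=x$, we can write $g=2\varkappa\Phi'$,
where
\[
 \varkappa=\int_0^1\sigma'(I'+2\alpha\Phi')\dd\alpha .
\]
This function is smooth and positive near $p$, with $\varkappa(p)=\nu(p)$ and
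$\sigma'(\ell)=\varkappa+O(|\Phi'|)$. Hence
\[
 G_n=2\varkappa\Bigl(\Phi'+\frac\chi n\Bigr),\qquad
 \chi=\frac{\sigma'(\ell)(2C_n'-gw_2)}{2\varkappa}=C_n'+O(|\Phi'|).
\]
The function $\chi$ is smooth and independent of $n$, and $\chi(p)=C_n'(p)$.
Lemma~\ref{lem:center} therefore provides $p_n$, and \eqref{eq:center} gives
\[
 \lambda_n=2\nu(p)\Lambda_n\{1+O(\omega)\}.
\]
Also $\Phi'(p_n)=O(n^{-1})$, so $D_n(p_n)=\{C_n'(p_n)-\chi(p_n)\}/n=O(n^{-2})$.
By \eqref{eq:coercive},
\[
 |p_n-x_n|\le Cn^{-2}\omega^{2-2m}=C\omega/n .
\]
It follows that $Z_n=\alpha_nZ_n^*+\alpha_n'$, with deterministic
$\alpha_n=1+O(\omega)$ and $\alpha_n'=O(\omega^m)$. In both distances,
$\alpha_nG+\alpha_n'$ is within $C\omega$ of $G$. The approximation in (b) thus
follows from (a). The formulas for the mean and variance follow from
\eqref{eq:gaussmoments}, \eqref{eq:center} and $2N=n^2\{1+O(n^{-1})\}$.
\end{proof}

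\appendix
\section{Localization of the conditional laws}\label{app:local}
For an $n\times n$ matrix $A$, put
\[
 \|A\|_\square=n^{-2}\max_{S,S'\subseteq[n]}\Bigl|\sum_{i\in S,\,j\in S'}A_{ij}\Bigr| .
\]
By bilinearity, $|\sum_{i,j}\phi_iA_{ij}\phi'_j|\le n^2\|A\|_\square$ for
weights $\phi_i,\phi'_j\in[0,1]$. For weights in $[-1,1]$, the same holds with
an extra factor $4$. We write $X-p$ for the matrix with entries $X_{ij}-p$, and
$\hom(F,X)$ for the number of all homomorphisms from $F$ to $X$.

\begin{theorem}[{\cite[Theorems~3.2 and~4.1]{CD}}]
Suppose that $b_r\ge0$ and that $p$ is the unique maximizer of $\Phi$. Let
$\Pp_n^0(X)\propto\exp\{h_*E+\sum_rb_rn^{2-v_r}\hom(F_r,X)\}$. For every
$\eta>0$ there are $C,c>0$ such that $\Pp_n^0(\|X-p\|_\square>\eta)\le Ce^{-cn^2}$.
\end{theorem}

The Hamiltonians of $\Pp_n$ and $\Pp_n^0$ differ by $O(n)$, uniformly in $X$.
Hence, for every $\eta>0$,
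\begin{equation}\label{eq:macro}
 \Pp_n(\|X-p\|_\square>\eta)\le C_\eta e^{-c_\eta n^2},\qquad
 |P-p|\le\|X-p\|_\square+n^{-1}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
We choose $\eta>0$ small in terms of $\varepsilon$, and then $\delta\le\eta$
small in terms of $\eta$. By \eqref{eq:uexp}, $|u-p|\le C\delta$.

\proofstep{1. The operator norm.}
By \eqref{eq:macro}, $\Pp_n(|P-p|\le\delta)\ge1/2$. Therefore
\[
 \frac{\Q(X)}{\Pp_n(X)}=\frac{e^{-N(P-u)^2/2}}{\E_{\Pp_n}e^{-N(P-u)^2/2}}
 \le2e^{C\delta^2n^2}.
\]
If $C\delta^2\le c_\eta/2$, it follows that
$\Q(\|X-p\|_\square>\eta)\le e^{-cn^2}$. Outside this event we have
$\|Y\|_\square\le3\eta$, and so
\[
 \|Y\|_{\op}^4\le\tr Y^4=\sum_{k,l}Y_{kl}\sum_{i,j}Y_{li}Y_{ij}Y_{jk}\le12\eta n^4 .
\]
This is at most $\varepsilon^4n^4$ when $\eta$ is small.

\proofstep{2. The degrees.}
Let $X'$ be the graph induced on $\{2,\dots,n\}$. By Step~1,
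$\|X'-p\|_\square\le2\eta$ with $\Q$-probability at least $1-e^{-cn^2}$.
Condition on such an $X'$, and let $z=\avg_{j\ne1}X_{1j}$.

Consider the copies of $F_r$ in which a given vertex $a$, of degree $d(a)$, is
mapped to $1$. Dropping injectivity changes their number by $O(n^{v_r-2})$. Now
replace the edges of $F_r-a$ by the constant $p$, one at a time. When the images
of all but the two endpoints of that edge are fixed, the remaining factors form
a product of two weights in $[0,1]$, one for each endpoint. Each replacement
therefore costs $O(\eta n^{v_r-1})$. The number of these copies is thus
$n^{v_r-1}\{z^{d(a)}p^{e_r-d(a)}+O(\eta)\}$.

For every value of the first row, $|P-u|\le C\eta$. The penalty $N(P-u)^2/2$
therefore varies by $O(\eta n)$ as that row varies. The number of rows with
density $z$ is $e^{-nI(z)+O(\log n)}$. So the conditional probability of each
possible value $z$ is proportional to $e^{nJ(z)+O(\eta n)}$, where
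\[
 J(z)=h_*z+\sum_rb_r\sum_{a\in V(F_r)}z^{d(a)}p^{e_r-d(a)}-I(z).
\]
The weighted arithmetic--geometric mean inequality gives
$z^dp^{e-d}-p^e\le(d/e)(z^e-p^e)$ for $0\le d\le e$. Since $\sum_ad(a)=2e_r$
and $b_r\ge0$,
\begin{equation}\label{eq:amgm}
 J(z)-J(p)\le2\{\Phi(z)-\Phi(p)\},
\end{equation}
as in \cite[Proposition~A.3]{MZ}. For $|z-p|\ge\varepsilon/2$, the right side is
at most some $-c_\varepsilon<0$, because $p$ is the unique maximizer of $\Phi$.
Compare each such $z$ with the possible value nearest to $p$. If $\eta$ is small
relative to $c_\varepsilon$, the conditional probability that
$|z-p|\ge\varepsilon/2$ is at most $e^{-c_\varepsilon n/2}$. Finally,
$d_1=z-x$, and we may take $\delta\le\varepsilon/2$. A union bound over the
vertices completes the proof.
\end{proof}

\section{Proof of the density comparison}\label{app:compare}
\begin{proof}[Proof of Lemma~\ref{lem:compare}]
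The constants in this proof depend only on $c,C,j,m$. Put
$\mathcal Z=\int e^{-V}$. By (i), $\mathcal Z\asymp1$, the density $\rho$ is at
most $Ce^{-cz^2}$, and $\rho$ is bounded below on $[-1,1]$. In particular,
$\Var(\zeta)\asymp1$.

\proofstep{1. The smoothed variable.}
On $\mathcal I$, conditions (i) and (ii) give
\[
 \Bigl|\frac{\tilde f(z)}{\tilde f(0)}-e^{-V(z)}\Bigr|
 \le|r(z)|\max\{e^{-V(z)},e^{-V(z)+r(z)}\}\le C\eta(1+|z|)^je^{-cz^2}.
\]
Integrating and using (iii), we get $\{1+O(\eta)\}/\tilde f(0)=\mathcal Z+O(\eta)$.
Thus $\tilde f(0)=\mathcal Z^{-1}+O(\eta)$. The last display and (iii) now give
\begin{equation}\label{eq:weighted}
 \int_\R(1+z^{2m})|\tilde f-\rho|\dd z\le C\eta .
\end{equation}

\proofstep{2. Moments and the Wasserstein distance.}
We have $\E W=\E(W+\varepsilon G)$ and
$\Var(W)=\Var(W+\varepsilon G)-\varepsilon^2$. By Jensen's inequality,
$\E W^{2m}\le\E(W+\varepsilon G)^{2m}$. Also
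$\dW(W,\zeta)\le\varepsilon+\int|z||\tilde f-\rho|\dd z$. Together with
\eqref{eq:weighted}, these relations prove every assertion except the one for
$\dK$.

\proofstep{3. The Kolmogorov distance.}
We use the classical smoothing argument of Berry and Esseen. Let
$A(z)=\Pp(W\le z)-\Pp(\zeta\le z)$, so that $\|A\|_\infty=\dK(W,\zeta)$. Take
$\zeta$ independent of $G$. By \eqref{eq:weighted} and the bound on $\rho$,
uniformly in $z$,
\[
 \E A(z-\varepsilon G)=\Pp(W+\varepsilon G\le z)-\Pp(\zeta+\varepsilon G\le z)=O(\eta).
\]
Let $\alpha=\Pp(|G|\le1)>1/2$. For $z\le z'\le z+2\varepsilon$, we have
$A(z')\ge A(z)-C\varepsilon$. Hence
\[
 C\eta\ge\E A(z+\varepsilon-\varepsilon G)
 \ge\alpha\{A(z)-C\varepsilon\}-(1-\alpha)\|A\|_\infty .
\]
Using $z-\varepsilon$ in place of $z+\varepsilon$ gives the same bound with
$-A(z)$ in place of $A(z)$. Taking the supremum over $z$, we conclude that
$(2\alpha-1)\|A\|_\infty\le C\eta$.
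\end{proof}

\end{document}
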